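\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{summary}{Summary}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\outdeg}{outdeg}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{Graphs Explained by Level-$k$ Networks:\\ Chains, $k$-Cats and Layerings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $0/1$-labeled network explains a graph $G$ if its leaves are the vertices of $G$ and two leaves are adjacent in $G$ exactly when their lowest common ancestor has label $1$. Hellmuth and Scholz characterized the graphs explained by level-1 networks in which every vertex has at most two parents. Lindeberg, Scholz, Wieseke and Hellmuth did the same without a bound on the number of parents.

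We extend both results to every level $k$. With at most two parents, $G$ is explained by a level-$k$ network if and only if all prime quotients of $G$ are \emph{$k$-cats}. These are primitive graphs that arise from a finite list by lengthening alternating chains. The minimal forbidden induced subgraphs have $O(k^2)$ vertices. With arbitrarily many parents, the condition is that each prime quotient has an ordered partition into $k+1$ cographs, each of which is a module relative to the earlier ones. Again there are finitely many minimal forbidden induced subgraphs.

In both models and for every fixed $k$, we recognize these graphs and construct an explaining network in linear time. Both recognition problems are NP-complete if $k$ is part of the input.
\end{abstract}

\section{Introduction}

The edges of a cograph can be read off a rooted tree with labels $0$ and $1$: two leaves are adjacent when their lowest common ancestor has label $1$. No other graphs admit such a tree \cite{CLS81}. In phylogenetics this identifies cographs as the orthology relations of genes with a tree-like history \cite{HHH13}. Histories with hybridization call for networks, and every graph is explained by some labeled network \cite{BSH22,LSWH25}. One therefore asks how far from a tree this network has to be. The usual measure is the \emph{level}, the largest number of hybrid vertices in a biconnected component.

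Hellmuth and Scholz \cite{HS22} considered networks in which each vertex has at most two parents. Their main theorem says that $G$ is explained by such a network of level 1 if and only if all prime quotients in the modular decomposition of $G$ are so-called polar-cats, and that this can be decided in linear time \cite[Thm.~7.5 and 9.4]{HS22}. They asked to what extent this generalizes to level $k>1$. The level-1 class was later characterized by 25 forbidden induced subgraphs \cite{HS24}, and the theory was carried over to edge-colored structures \cite{LSH24}. Lindeberg, Scholz, Wieseke and Hellmuth \cite{LSWH25} allowed arbitrarily many parents. They showed that level 1 then suffices exactly if every prime quotient becomes a cograph after the deletion of one vertex, and they gave a linear-time algorithm. To our knowledge, no characterization and no efficient algorithm was known for any $k\ge2$ in either model. The recent level formula of Dai and Long \cite{DL26} concerns a different problem, in which all clusters of the network are prescribed.

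Here we treat all $k$ in both models. We obtain structural characterizations, bounds on the size of the forbidden induced subgraphs, and algorithms that are linear for fixed $k$. We also show that the dependence on $k$ cannot be polynomial unless $\mathrm P=\mathrm{NP}$.

Several of our tools come from earlier work. Replacing prime vertices of the modular decomposition tree by networks is due to \cite{BSH22,HS22}, and attaching a graph vertex as a single hybrid is due to \cite{LSWH25}. The core and the sides of a network are a non-binary form of level-$k$ generators \cite{GBP09}; see \cite{KS14} for their algorithmic use. Shortening chains is modeled on the chain reduction for phylogenetic trees \cite{AS01}. Pin sequences appear in \cite{BHV08,CKOS16}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} gives an overview of the results.

\section{Preliminaries}\label{sec:prelim}

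\paragraph{Graphs}
Graphs $G=(V,E)$ are finite, simple and undirected. For distinct $x,y\in V$ put $\delta(x,y)=1$ if $\{x,y\}\in E$, and $\delta(x,y)=0$ otherwise. A vertex $z\notin\{x,y\}$ \emph{distinguishes} $x$ and $y$ if $\delta(z,x)\ne\delta(z,y)$. The set of these vertices is $\Delta(x,y)$, and $x,y$ are \emph{twins} if it is empty. We write $W+x$ for $W\cup\{x\}$. A vertex set is \emph{$P_4$-free} if it contains no induced path on four vertices, and $G$ is a \emph{cograph} if $V$ is $P_4$-free. In linear time one can find a labeled tree that explains $G$ or an induced $P_4$ \cite{CPS85,CCH94}.

\paragraph{Modular Decomposition}
A set $M\subseteq V$ is a \emph{module} if no vertex outside $M$ distinguishes two vertices of $M$. In this case $M\cap W$ is a module of $G[W]$ for all $W\subseteq V$. A graph is \emph{primitive} if it has at least four vertices and every module with at least two vertices equals $V$. Primitive graphs have no twins and are not cographs.

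The non-empty modules that overlap no other module are the nodes of the \emph{modular decomposition tree} (MDT); see \cite{HP10}. Choosing one vertex from each child of an inner node gives the \emph{quotient} at this node. It is complete, edgeless or primitive. In the last case we speak of a \emph{prime node} and a \emph{prime quotient}. Every module is a node or a union of children of a non-prime node. The MDT and all quotients have total size $O(|V|+|E|)$ and can be computed within this time \cite{HP10,DP21}.

\begin{lemma}\label{lem:ER}
Every vertex of a primitive graph $G$ with $|V|\ge6$ lies in a primitive induced subgraph with $|V|-1$ or $|V|-2$ vertices.
\end{lemma}
\begin{proof}
By \cite{CI98}, every vertex lies in a primitive induced subgraph with four or five vertices. By \cite{ER90}, a primitive induced subgraph that misses at least two vertices of $G$ can be extended by two vertices to a primitive induced subgraph. Extend as long as at least three vertices are missing.
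\end{proof}

\paragraph{Networks}
A \emph{network} $N$ is a directed acyclic graph with exactly one source, the \emph{root}. Its sinks are the \emph{leaves}, and all other vertices are \emph{inner}. A vertex with at least two parents is a \emph{hybrid}. Every vertex is an ancestor and a descendant of itself. The \emph{cluster} of a vertex is the set of leaves among its descendants.

A network is \emph{standard} if it is a single vertex or satisfies the conditions of \cite{HS22}: the root has outdegree at least $2$, leaves have indegree $1$, and every other vertex has indegree $2$, or has indegree $1$ and outdegree at least $2$.

For a connected subgraph $B$ of $N$, let $h(B)$ be the number of vertices with at least two parents in $B$, and let $r(B)=|E(B)|-|V(B)|+1$ be the cycle rank. Neither number increases when passing to a connected subgraph. A \emph{block} is a maximal biconnected subgraph, and $N$ is \emph{level-$k$} if $h(B)\le k$ for all blocks $B$. Exactly one vertex of a block has no parent in that block \cite{HSS23}. Hence, if $N$ is standard, then $h(B)=r(B)$ for all blocks $B$, and $h(N)=r(N)$.

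\paragraph{Labeled Networks}
Let $t$ assign $0$ or $1$ to each inner vertex of $N$. As in \cite{LSWH25}, we say that $(N,t)$ \emph{explains} $G$ if $V(G)$ is the leaf set, any two distinct leaves $x,y$ have a unique lowest common ancestor $\lca(x,y)$, and $t(\lca(x,y))=\delta(x,y)$. Uniqueness is automatic at level 1. It implies that every common ancestor of $x$ and $y$ is an ancestor of $\lca(x,y)$. We often omit $t$, and we write
\begin{itemize}
\item $\ell(G)$ for the least level of a standard network that explains $G$;
\item $\ell^*(G)$ for the least level of an arbitrary network that explains $G$;
\item $r(G)$ and $h(G)$ for the minima of $r(N)$ and $h(N)$ over all networks $N$ that explain $G$.
\end{itemize}
We have $r(G)\le2|E|$. Indeed, take a vertex with label $1$ above the two ends of each edge, and a root with label $0$ that is a parent of all other vertices. From now on $k\ge1$ is an integer.

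\section{Main Ideas and Results}\label{sec:main}

We first show that $\ell(G)$ and $\ell^*(G)$ are the maxima of $r(Q)$ and $h(Q)$, respectively, over the prime quotients $Q$ of $G$ (Thm.~\ref{thm:quot}). For standard networks, the following notion is then central.

\begin{definition}[Chain]
A sequence $x_1,\dots,x_m$ of distinct vertices is a \emph{chain} of length $m$ if there are alternating bits $\varepsilon_1,\dots,\varepsilon_m\in\{0,1\}$ such that
\begin{enumerate}
\item[(C1)] $\delta(x_i,x_j)=\varepsilon_i$ for all $i<j$; and
\item[(C2)] every other vertex $z$ is adjacent to all $x_i$, or to no $x_i$, or satisfies $\delta(z,x_i)=\varepsilon_i$ for all $i$. In the last case $z$ is \emph{below} the chain.
\end{enumerate}
\end{definition}

Consecutive vertices of a chain again form a chain. For $m\ge2$ the bits are determined by (C1), and
\begin{equation}\label{eq:delta}
\Delta(x_i,x_{i+2})=\{x_{i+1}\},\qquad
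\Delta(x_i,x_{i+1})=\{x_j: j>i+1\}\cup\{z: z\text{ is below the chain}\}.
\end{equation}
Moreover, $G$ is determined by $m$, by $\varepsilon_1$, by the graph outside the chain, and by the case of (C2) that applies to each outside vertex. To \emph{lengthen} or \emph{shorten} the chain is to change $m$ by an even number while keeping the other data. Shortening amounts to deleting consecutive vertices. Up to isomorphism, lengthening the chain gives the same graph as lengthening any of its subchains $x_i,x_{i+1}$. Each new vertex then has the same adjacencies as $x_i$ or as $x_{i+1}$ to all old vertices other than these two.

\begin{definition}[$k$-Cat]
Put $\lambda=11k+10$. A \emph{$k$-seed} is a primitive graph $Q$ with $r(Q)\le k$ that has no chain of length greater than $\lambda$. A \emph{$k$-cat} is a primitive graph that can be turned into a $k$-seed by repeatedly shortening a chain of length greater than $\lambda$ by two.
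\end{definition}

We shall see that a $k$-seed has at most $44k^2+43k$ vertices, so the list of $k$-seeds is finite. The reason why chains may be shortened is that every network with few hybrids must reproduce part of each long chain as a path (Lemma~\ref{lem:long}). The $1$-cats are the polar-cats, by Thm.~\ref{thm:A} and \cite[Thm.~6.9]{HS22}.

\begin{summary}[Standard Networks]
A graph $G$ satisfies $\ell(G)\le k$ if and only if all its prime quotients are $k$-cats. The minimal graphs with $\ell>k$ have $O(k^2)$ vertices (Thm.~\ref{thm:A}). In $(k+1)^{O(k)}(|V|+|E|)$ time one can decide whether $\ell(G)\le k$ and, if so, construct a network (Thm.~\ref{thm:algo}). If $k$ is part of the input, the problem is NP-complete (Thm.~\ref{thm:NP}).
\end{summary}

Without a bound on the number of parents, a different structure appears.

\begin{definition}[Layering]
A \emph{$k$-layering} of $G$ is a sequence $(X_0,\dots,X_k)$ of disjoint, possibly empty sets with union $V$ such that each \emph{layer} $X_j$ is $P_4$-free and is a module of $G[X_0\cup\dots\cup X_j]$.
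\end{definition}

In a primitive graph the last non-empty layer is a single vertex. For $k=1$ the next statement therefore gives the characterization of \cite{LSWH25}.

\begin{summary}[Arbitrary Networks]
A graph $G$ satisfies $\ell^*(G)\le k$ if and only if all its prime quotients have a $k$-layering. The minimal graphs with $\ell^*>k$ have $2^{O(k^2)}$ vertices (Thm.~\ref{thm:B}). In $2^{O(k^2)}(|V|+|E|)$ time one can decide whether $\ell^*(G)\le k$ and, if so, construct a network (Thm.~\ref{thm:algo}). If $k$ is part of the input, the problem is NP-complete (Thm.~\ref{thm:NP}).
\end{summary}

\section{General Graphs, Prime Quotients and Level-$k$ Networks}

Let $N$ explain $G$ and let $\emptyset\ne W\subseteq V$. The \emph{restriction} of $N$ to $W$ is obtained by deleting all vertices without a descendant in $W$. It has leaf set $W$, and two vertices of $W$ keep their common ancestors. Hence it explains $G[W]$. In particular, $r(G[W])\le r(G)$ and $h(G[W])\le h(G)$.

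\begin{lemma}\label{lem:std}
Every graph $G$ is explained by a standard network with $r(G)$ hybrids.
\end{lemma}
\begin{proof}
Start with an explaining network of cycle rank $r(G)$. Above each hybrid leaf, insert a new vertex that takes over all its incoming edges. As long as some vertex $v$ has three or more parents, insert a new parent of $v$ that takes over two of its incoming edges. Finally, repeatedly remove a vertex with outdegree $1$ and indegree at most $1$, and join its parent, if any, to its child unless this edge exists already.

These steps do not increase the cycle rank, and they preserve the ancestor relation among the retained vertices. The inserted and removed vertices have outdegree $1$, so they are never lowest common ancestors of two distinct leaves. The result is standard and explains $G$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $g\in\{h,r\}$. If a primitive graph $G$ is explained by a network with $g(B)\le c$ for all blocks $B$, then $g(G)\le c$.
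\end{lemma}
\begin{proof}
Choose such a network $N$ with the fewest vertices. Let $u$ be a cut vertex and $K$ a component of $N-u$ that does not contain the root. All vertices of $K$ are descendants of $u$, so all edges between $u$ and $K$ leave $u$. Thus the set $Y$ of leaves in $K$ is non-empty. For $y\in Y$ and a leaf $z\notin Y$, the common ancestors of $y$ and $z$ are those of $u$ and $z$. Hence $Y$ is a module of $G$.

If $Y=V$, then $K+u$ induces a smaller network with the required properties. So $Y=\{y\}$. We may then replace $K$ by the edge $(u,y)$, and minimality gives $K=\{y\}$.

If two blocks contained cycles, a cut vertex separating them would yield such a component $K$ with at least two vertices. Hence all cycles lie in one block $B$. Any two edges entering a hybrid lie on a common cycle, so $g(N)=g(B)\le c$.
\end{proof}

\begin{theorem}\label{thm:quot}
For every graph $G$ we have $\ell(G)=\max_Q r(Q)$ and $\ell^*(G)=\max_Q h(Q)$, where $Q$ ranges over the prime quotients of $G$ and $\max\emptyset=0$. The same holds if $Q$ ranges over all primitive induced subgraphs of $G$.
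\end{theorem}
\begin{proof}
Let $Q$ be a primitive induced subgraph. Restrict a network that attains $\ell(G)$ or $\ell^*(G)$ to $V(Q)$. Each block of the restriction lies in a block of the original network. Lemma~\ref{lem:block} gives $r(Q)\le\ell(G)$ and $h(Q)\le\ell^*(G)$.

Conversely, choose an explaining network for the quotient at each inner node of the MDT, using a star at non-prime nodes. Identify each leaf that represents an inner node with the root of the network chosen for that node. The lowest common ancestor of two vertices of $G$ is then computed in the network of the smallest node containing both. So the result explains $G$. Its blocks are the blocks of the chosen networks, and it is standard if these are. Choosing optimal networks, by Lemma~\ref{lem:std} in the standard case, gives the reverse inequalities for the prime quotients.
\end{proof}

In particular, $\ell$ and $\ell^*$ do not increase when passing to induced subgraphs, and the minimal graphs with $\ell>k$ or with $\ell^*>k$ are primitive.

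\section{Chains, $k$-Cats and Standard Networks}

An inner vertex of a standard network is \emph{plain} if it has exactly one parent and exactly one inner child. The other inner vertices form the \emph{core}. A \emph{side} is a maximal directed path of plain vertices.

\begin{lemma}\label{lem:sides}
Let $(N,t)$ be a standard network with at most $k$ hybrids that explains a primitive graph $G$.
\begin{enumerate}[label=(\alph*)]
\item Every core vertex has at most one leaf child, and every plain vertex has exactly one. Suppressing the plain vertices among the inner vertices leaves a multigraph on the core with at most $3k$ vertices and $4k$ edges. In particular, there are at most $4k$ sides.
\item The leaf children $y_1,\dots,y_m$ of a side $p_1,\dots,p_m$ form a chain with $\varepsilon_i=t(p_i)$. For $i<m$, the set $\Delta(y_i,y_{i+1})$ is the cluster of the inner child of $p_{i+1}$.
\item If $m\ge2$, every graph obtained by lengthening this chain is explained by a standard network with the same number of hybrids.
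\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two leaves with the same parent would be twins, and plain vertices have outdegree at least $2$. This proves the first sentence. Let $N^0$ be the subgraph induced by the inner vertices. Its cycle rank is $s=r(N)$, where $1\le s\le k$. A sink of $N^0$ has outdegree $1$ in $N$ and is therefore a hybrid. Since $\sum_v(\outdeg_{N^0}(v)-1)=s-1$, at most $2s-1$ vertices have two or more inner children. Every other core vertex is the root or a hybrid. So the core has at most $3s$ vertices. The multigraph has cycle rank $s$, and thus at most $4s-1$ edges.

(b) Let $c$ be the inner child of $p_m$. The proper ancestors of $y_i$ are $p_i,\dots,p_2$ and the ancestors of $p_1$. Hence $\lca(y_i,z)=p_i$ if $z=y_j$ with $j>i$, or if $z$ is in the cluster of $c$. For a leaf $z$ outside the cluster of $p_1$, the common ancestors of $y_i$ and $z$ do not depend on $i$. If $t(p_i)=t(p_{i+1})$, it follows that $y_i$ and $y_{i+1}$ are twins. So the labels alternate and we have a chain. For $m\ge2$ the vertices below it are those in the cluster of $c$, and \eqref{eq:delta} gives the last claim.

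(c) Extend the side by an even number of plain vertices with alternating labels. The description in (b) applies to all pairs that involve a leaf child of the new side. For any other pair, a new vertex is a common ancestor only if $c$ is, so the lowest common ancestor is unchanged.
\end{proof}

Hence a primitive graph with $r\le k$ splits into at most $4k$ chains and at most $3k$ further vertices. In particular, a $k$-seed has at most $3k+4k\lambda=44k^2+43k$ vertices. Next we show that the interior of a chain can be continued in only one way.

\begin{lemma}\label{lem:rigid}
Let $x_1,\dots,x_m$ be a chain in an arbitrary graph, and let $5\le i\le m-4$. If $x_i,v,w$ is a chain, then $v=x_{i+1}$ and $w=x_{i+2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:delta}, $\Delta(x_i,w)=\{v\}$. Suppose that $w$ is not on the first chain. If $w$ is adjacent to all or none of its vertices, then two of $x_1,\dots,x_4$ lie in $\Delta(x_i,w)$. If $w$ is below it, then $x_{i+1}$ and $x_{i+3}$ do. Both cases are impossible.

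Thus $\{x_i,w\}=\{x_p,x_q\}$ with $p<q$. The set $\Delta(x_p,x_q)$ contains $x_{q+1},x_{q+2}$ if $q-p=1$. It contains $x_{p+1},x_{q+1}$ if $q-p=3$, and $x_{p+1},x_{p+3}$ if $q-p\ge4$. All these vertices exist since $i\le m-4$. So $q-p=2$ and $v=x_{p+1}$. If $w=x_{i-2}$, then $\delta(x_i,v)=\varepsilon_{i-1}\ne\varepsilon_{i-2}=\delta(x_i,w)$. This contradicts (C1) for $x_i,v,w$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $N$ be a standard network with at most $k$ hybrids that explains a primitive graph $G$. Let $x_1,\dots,x_m$ be a chain of $G$ with $m\ge11k+9$. Then, for some $i$, the parents of $x_i$ and $x_{i+1}$ are consecutive vertices of a side, in this order.
\end{lemma}
\begin{proof}
At most $3k+2\cdot4k=11k$ leaves are children of a core vertex or of one of the last two vertices of a side. Since $m-8>11k$, some $x_i$ with $5\le i\le m-4$ is not among them. This leaf and the next two leaves along its side form a chain. Now apply Lemma~\ref{lem:rigid}.
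\end{proof}

\begin{proposition}\label{prop:short}
Let $G$ be primitive, and let $G'$ arise by shortening a chain of length greater than $\lambda$ by two. Then $G'$ is primitive, and $r(G')\le k$ if and only if $r(G)\le k$.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_m$ be the shortened chain, so $m\ge11k+9$. Suppose that $M\ne V(G')$ is a module of $G'$ with $|M|\ge2$. If some $x_i$ and $x_{i+1}$ are both in $M$ or both outside $M$, we view $G$ as obtained by lengthening $x_i,x_{i+1}$. Then $M$, together with the new vertices in the first case, is a module of $G$, contradicting primitivity. Otherwise $M$ contains $x_i$ and $x_{i+2}$ but not $x_{i+1}$ for some $i\in\{1,2\}$, contradicting \eqref{eq:delta}. So $G'$ is primitive.

As $G'$ is an induced subgraph of $G$, we have $r(G')\le r(G)$. Conversely, let $r(G')\le k$ and take a network for $G'$ as in Lemma~\ref{lem:std}. By Lemma~\ref{lem:long}, some pair $x_i,x_{i+1}$ is a subchain of the chain given by a side. Lengthening the latter chain is the same as lengthening this pair, and hence yields $G$. By Lemma~\ref{lem:sides}(c), $r(G)\le k$.
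\end{proof}

We can now prove the main result for standard networks.

\begin{theorem}\label{thm:A}
For every $k\ge1$ and every graph $G$, the following statements are equivalent.
\begin{enumerate}
\item $G$ is explained by a standard level-$k$ network.
\item Every prime quotient of $G$ is a $k$-cat.
\item Every induced subgraph of $G$ with at most $264(k+1)(7k+4)+6$ vertices is explained by a standard level-$k$ network.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Q$ be primitive. Shorten chains of length greater than $\lambda$, in any order, until none is left. By Prop.~\ref{prop:short}, the result is a $k$-seed if and only if $r(Q)\le k$. Together with Thm.~\ref{thm:quot}, this shows that (1) and (2) are equivalent. Also, (1) implies (3).

It remains to bound the size of a minimal graph $F$ with $\ell(F)>k$. We may assume $|V(F)|\ge6$. By Thm.~\ref{thm:quot}, $F$ is primitive with $r(F)>k$, and every primitive proper induced subgraph has $r\le k$. By Prop.~\ref{prop:short}, $F$ has no chain of length greater than $\lambda$.

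Use Lemma~\ref{lem:ER} to choose a primitive induced subgraph $F_1$ that misses one or two vertices. Use it again for each missing vertex. We obtain primitive induced subgraphs $F_1,F_2,F_3$, not necessarily distinct, that cover $V(F)$ and each miss one or two vertices. Let $W$ be the set of their common vertices. Then $|V(F)\setminus W|\le6$ and $|V(F_j)\setminus W|\le4$.

By Lemma~\ref{lem:sides}, $V(F_j)$ splits into at most $7k$ chains of $F_j$, counting single vertices as chains. Cutting these at the vertices outside $W$ splits $W$ into at most $7k+4$ chains of $F_j$, which we call \emph{$j$-pieces}. All pieces are chains of $F[W]$. Mark the first four and the last four vertices of every piece, for $j=1,2,3$. At most $24(7k+4)$ vertices are marked.

By Lemma~\ref{lem:rigid}, applied to $F[W]$, an unmarked vertex has the same successor in all three of its pieces. So a maximal run of consecutive unmarked vertices in a $1$-piece is also consecutive in a $2$-piece and in a $3$-piece. It is therefore a chain in each of $F_1,F_2,F_3$. Since these graphs cover $V(F)$, it is a chain in $F$, and so has at most $\lambda$ vertices. Each run is directly preceded by a marked vertex in its $1$-piece. Hence
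\[
|V(F)|\le 6+24(7k+4)(\lambda+1)=264(k+1)(7k+4)+6.\qedhere
\]
\end{proof}

\section{Layerings and Arbitrary Networks}

We begin by showing that hybrids correspond to layers.

\begin{proposition}\label{prop:layer}
A graph $G$ satisfies $h(G)\le k$ if and only if it has a $k$-layering. A $k$-layering can be turned into an explaining network with at most $k$ hybrids in $O(k|V|+|E|)$ time.
\end{proposition}
\begin{proof}
Let $N$ explain $G$. Let $\eta_0$ be the root and $\eta_1,\dots,\eta_s$ the hybrids, where $s\le k$ and ancestors are listed before their descendants. Deleting all edges that enter hybrids leaves trees $T_0,\dots,T_s$ with roots $\eta_0,\dots,\eta_s$. Let $X_j$ be the set of leaves of $N$ in $T_j$, and put $X_j=\emptyset$ for $j>s$.

The ancestors of $x\in X_j$ are its ancestors in $T_j$ and the proper ancestors of $\eta_j$. The latter lie in $T_0,\dots,T_{j-1}$. So two leaves of $X_j$ have the same lowest common ancestor in $N$ as in $T_j$, and $X_j$ is $P_4$-free. If $z\in X_i$ with $i<j$, then no vertex of $T_j$ is an ancestor of $z$. The common ancestors of $z$ and $x\in X_j$ are thus those of $z$ and $\eta_j$, and do not depend on $x$. Hence $(X_0,\dots,X_k)$ is a layering.

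Conversely, take a layering and discard its empty layers. Start with a tree that explains $G[X_0]$, and add the layers in order. To add $X_j$, take a tree $T_j$ that explains $G[X_j]$. For each old leaf $x$, insert a new parent $p_x$ that takes over the incoming edges of $x$. Add an edge from $p_x$ to the root of $T_j$, and label $p_x$ with the common value of $\delta(x,z)$ for $z\in X_j$.

No new vertex is an ancestor of two old leaves, so their lowest common ancestor is unchanged. Two leaves of $X_j$ have their lowest common ancestor in $T_j$. For $x$ old and $z\in X_j$, the common ancestors are the ancestors of $p_x$, so $\lca(x,z)=p_x$. Each step adds at most one hybrid and $O(|V|)$ edges.
\end{proof}

To find layerings we need short certificates for the fact that two vertices do not lie in a common $P_4$-free module. A sequence $v_0,\dots,v_s$ of distinct vertices is a \emph{pin sequence} if $v_{i+1}$ distinguishes $v_i$ and $v_j$ whenever $0\le j<i<s$. A module that contains $v_0$ and $v_1$ contains the whole sequence.

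For distinct $x,y$, put $A_1=\{x,y\}$. Let $A_{i+1}$ consist of $A_i$ and all vertices that distinguish two vertices of $A_i$. The union of the $A_i$ is the smallest module containing $x$ and $y$. For $i\ge2$, a vertex of $A_{i+1}\setminus A_i$ is adjacent to all or none of $A_{i-1}$. So it distinguishes some vertex of $A_i\setminus A_{i-1}$ from every vertex of $A_{i-1}$. By induction,
\begin{equation}\label{eq:pin}
\text{every }z\in A_{i+1}\setminus A_i\text{ is the end of a pin sequence }x,y,v_2,\dots,v_{i+1}=z .
\end{equation}

\begin{lemma}\label{lem:pin}
Any five consecutive vertices of a pin sequence contain an induced $P_4$. In a graph with a $k$-layering, every pin sequence has at most $4(k+1)(k+2)$ vertices.
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_4$ be a pin sequence. Passing to the complement if necessary, $v_3$ is the only neighbor of $v_4$ among these vertices. Let $u$ be the neighbor of $v_2$ in $\{v_0,v_1\}$. Exactly one of $u,v_2$ is adjacent to $v_3$, so $\{v_4,v_3,v_2,u\}$ induces a $P_4$.

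If the layer of $v_i$ contains some $v_j$ with $j<i$, then $v_{i+1}$ cannot lie in an earlier layer than $v_i$. Cut the sequence behind its first vertex in each layer. This gives at most $k+2$ parts, and the layer index is non-decreasing along each part. By the first claim, a part has at most four vertices in each layer.
\end{proof}

For a vertex $x$ of a graph $H$, let $[x]_H$ be the union of all $P_4$-free modules that contain $x$. This set can be read off the MDT in linear time. Let $u$ be the highest node containing $x$ whose subtree has no prime node. If $u$ is the root or has a prime parent, then $[x]_H=u$. Otherwise $[x]_H$ is the union of those children of the parent of $u$ whose subtrees have no prime node. In particular, $[x]_H$ is itself a $P_4$-free module.

\begin{lemma}\label{lem:cert}
If $y\notin[x]_H$, then one can find in linear time a set $Y\supseteq\{x,y\}$ with $|Y|\le10$ and $y\notin[x]_{H[Y]}$.
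\end{lemma}
\begin{proof}
Compute $A_2,A_3,A_4$ by counting neighbors. If $A_4\ne A_3$, let $Y$ be a pin sequence on five vertices that starts with $x,y$. Otherwise $A_3$ is a module containing $x$ and $y$, and therefore contains an induced $P_4$. Let $Y$ consist of $x,y$ and, for each other vertex of this $P_4$, a pin sequence as in \eqref{eq:pin}. Each such sequence adds at most two vertices. In both cases, $Y$ is the only module of $H[Y]$ that contains $x$ and $y$, and $Y$ is not $P_4$-free.
\end{proof}

Let $R=(u_1,\dots,u_j)$ be a sequence of vertices of $G$. Put $V_j=V$ and
\[
V_{i-1}=V_i\setminus[u_i]_{G[V_i+u_i]}\qquad(i=j,\dots,1).
\]
We call $R$ \emph{successful} if $V_0$ is $P_4$-free. In this case $(V_0,V_1\setminus V_0,\dots,V_j\setminus V_{j-1})$ is a layering. A layering \emph{follows} $R$ if $u_1,\dots,u_j$ lie in layers with strictly increasing positive indices.

\begin{lemma}\label{lem:witness}
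If $R$ is not successful, one can find in $O(9^j(|V|+|E|))$ time a set $W_R$ of at most $4\cdot9^j$ vertices with the following property. Suppose that $U$ contains $W_R$ and all $u_i$, and that a layering of $G[U]$ follows $R$. Then $W_R$ meets a layer of positive index that contains no $u_i$.
\end{lemma}
\begin{proof}
Let $W_0\subseteq V_0$ induce a $P_4$. Given $W_{i-1}\subseteq V_{i-1}$, apply Lemma~\ref{lem:cert} with $H=G[V_i+u_i]$ and $x=u_i$ to each $y\in W_{i-1}$. Let $W_i$ be the union of the resulting sets, with $u_i$ removed. Then $W_{i-1}\subseteq W_i\subseteq V_i$ and $|W_i|\le9|W_{i-1}|$. Moreover, no $P_4$-free module of $G[W_i+u_i]$ contains both $u_i$ and a vertex of $W_{i-1}$. Put $W_R=W_j$.

Given a layering as in the statement, let $Z_i$ be the union of $X_0$ and the layers of $u_1,\dots,u_i$. Suppose that $W_i\subseteq Z_i$ with $i\ge1$. Then the layer of $u_i$ meets $W_i+u_i$ in a $P_4$-free module of $G[W_i+u_i]$. So this layer avoids $W_{i-1}$, and $W_{i-1}\subseteq Z_{i-1}$. Thus $W_j\subseteq Z_j$ would imply $W_0\subseteq X_0$, which is impossible.
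\end{proof}

\begin{proposition}\label{prop:search}
In $2^{O(k^2)}(|V|+|E|)$ time one can find a $k$-layering of $G$ or a set $U$ of $2^{O(k^2)}$ vertices with $h(G[U])>k$.
\end{proposition}
\begin{proof}
We build a search tree whose root is the empty sequence. If a node $R$ is successful, we stop and return its layering, padded with empty layers. Otherwise we compute $W_R$. If $R$ has length $j<k$, its children are obtained by inserting a vertex of $W_R$ at any of the $j+1$ positions. The tree has depth at most $k$ and $2^{O(k^2)}$ nodes.

If no node is successful, let $U$ be the union of all sets $W_R$. Suppose that $G[U]$ has a $k$-layering. It follows the empty sequence. By Lemma~\ref{lem:witness}, whenever it follows a node of length less than $k$, it follows a child of this node. So it follows a node of length $k$. Lemma~\ref{lem:witness} now gives $k+1$ layers of positive index, a contradiction. By Prop.~\ref{prop:layer}, $h(G[U])>k$.
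\end{proof}

\begin{theorem}\label{thm:B}
There is a function $f(k)=2^{O(k^2)}$ such that, for every $k\ge1$ and every graph $G$, the following statements are equivalent.
\begin{enumerate}
\item $G$ is explained by a level-$k$ network.
\item Every prime quotient of $G$ has a $k$-layering.
\item Every induced subgraph of $G$ with at most $f(k)$ vertices is explained by a level-$k$ network.
\end{enumerate}
\end{theorem}
\begin{proof}
By Thm.~\ref{thm:quot} and Prop.~\ref{prop:layer}, (1) is equivalent to (2) and implies (3). Let $F$ be a minimal graph with $\ell^*(F)>k$, and assume $|V(F)|\ge6$. Then $F$ is primitive and $h(F)>k$. By Lemma~\ref{lem:ER} and minimality, deleting at most two vertices leaves a graph with a $k$-layering. Appending these vertices as singleton layers gives a $(k+2)$-layering of $F$. By Lemma~\ref{lem:pin}, the pin sequences of $F$ have $O(k^2)$ vertices.

Let $U$ be the set given by Prop.~\ref{prop:search} for $F$. As $F$ is primitive, \eqref{eq:pin} provides a pin sequence $x,y,\dots,z$ for all distinct $x,y,z\in U$. Choose one for each ordered triple, and let $U'$ be their union. Then $|U'|=2^{O(k^2)}$, and every module of $F[U']$ that contains two vertices of $U$ contains $U$.

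Consider the smallest node of the MDT of $F[U']$ that contains $U$. Each of its children contains at most one vertex of $U$. So its quotient $Q$ has an induced subgraph isomorphic to $F[U]$. It follows that $h(Q)>k$, and in particular $Q$ is a prime quotient. Hence $\ell^*(F[U'])>k$, and minimality gives $V(F)=U'$.
\end{proof}

\section{Algorithms and Hardness}

We first show that both classes can be recognized in linear time for fixed $k$.

\begin{theorem}\label{thm:algo}
Given $G=(V,E)$ and $k\ge1$, one can decide whether $\ell(G)\le k$ in $(k+1)^{O(k)}(|V|+|E|)$ time, and whether $\ell^*(G)\le k$ in $2^{O(k^2)}(|V|+|E|)$ time. If the answer is yes, a corresponding network can be constructed within the same time.
\end{theorem}
\begin{proof}
Compute the MDT and its quotients. By Thm.~\ref{thm:quot} and its proof, it suffices to solve the problem for $r(Q)$ or $h(Q)$ on each prime quotient $Q$ and to glue the networks together. For $h(Q)$ this is done by Prop.~\ref{prop:layer} and \ref{prop:search}. It remains to test whether $r(Q)\le k$ for a primitive graph $Q$ with $n$ vertices and $e$ edges. Put $n_0=3k+8k\lambda$ and $s(n)=(n-3k)/(4k)$. By Lemma~\ref{lem:sides}, $r(Q)\le k$ forces a chain of length at least $s(n)$.

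\emph{Density.} A chain of length $s$ spans at least $s(s-2)/4$ edges. If $n>n_0$ and $e<s(n)(s(n)-2)/4$, we reject. So if $n>n_0$, we may assume $n^2=O(k^2e)$ and work with the adjacency matrix.

\emph{Finding a longest chain.} By \eqref{eq:delta}, every chain satisfies $\deg(x_{i+2})-\deg(x_i)=1-2\varepsilon_i$. So a chain contains at most two vertices of any given degree. If some degree occurs more than $11k$ times, Lemma~\ref{lem:sides} allows us to reject. Otherwise there are $O(kn)$ pairs $(u,w)$ whose degrees differ by one. For each of them we test in $O(n)$ time whether $\Delta(u,w)$ is a single vertex $v$ and $u,v,w$ is a chain. This lists all chains of length three.

For given $u,v$ there is at most one such $w$, since two of them would be twins. Moreover, a sequence of at least three distinct vertices is a chain if and only if any three consecutive ones form a chain. Indeed, in that case every vertex other than $x_i,x_{i+1},x_{i+2}$ has the same adjacency to $x_i$ and to $x_{i+2}$, and (C1) and (C2) follow by induction. Thus a chain is determined by its length and its first two vertices. Extending each listed triple as far as possible by table look-up, we find a longest chain in $O(kn^2)$ time.

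\emph{Shortening.} While $n>n_0$, we find a longest chain. If its length is less than $s(n)$, we reject. Otherwise its length exceeds $2\lambda$, and we shorten it to length $\lambda-1$ or $\lambda$. This is correct by Prop.~\ref{prop:short}. Each round removes at least $s(n)/2\ge n/(16k)$ vertices. All rounds together therefore take $O(k^2n^2)=O(k^4e)$ time, where $n$ and $e$ are the initial values.

\emph{Small graphs.} Now $n\le n_0=O(k^2)$. By Lemma~\ref{lem:sides}, a candidate network is specified by the following data:
\begin{itemize}
\item a labeled directed multigraph with at most $3k$ vertices and $4k$ edges;
\item at most one leaf for each of its vertices;
\item for each of its edges, the length of the side on it (possibly zero), the first label of this side, and its first two leaves, as far as these exist.
\end{itemize}
There are $(k+1)^{O(k)}$ candidates, and each can be checked in time polynomial in $k$.

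\emph{Construction.} If a network is found, we undo the rounds in reverse order. In each round we locate a pair as in Lemma~\ref{lem:long}, lengthen its side by the number of deleted vertices, and rename the leaves of the chain in order. This takes time linear in the size of the resulting network.
\end{proof}

We now let $k$ vary. For standard networks, we use long chains to force prescribed clusters. The sets involved resemble those in the reduction for \textsc{Ensemble Computation} in \cite{GJ79}. We write $\alpha(H)$ for the independence number of $H$.

\begin{proposition}\label{prop:hard}
Given a cubic graph $H$, one can construct in polynomial time a primitive graph $G$ and an integer $K$ with $r(G)=K-\alpha(H)$.
\end{proposition}
\begin{proof}
Let $q=|E(H)|$ and $Y=V(H)\cup\{a,b\}$, where $a,b$ are new. For each edge $e=\{u,v\}$ put $S_e=\{a,b,u,v\}$ and $T_e=\{a,u,v\}$. Let $\cP$ be the family of all pairs that are contained in some $S_e$. Let $\cF$ consist of $\cP$, all $T_e$ and all $S_e$. Put
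\[
K=|\cF|-|Y|+|\cP|+5q,\qquad m=11K+9 .
\]
The graph $G$ has the vertices of $Y$ and, for each $C\in\cF$, vertices $x^C_1,\dots,x^C_m$. For odd $i$, the vertex $x^C_i$ is joined to all $x^C_j$ with $j>i$ and to all vertices of $C$. There are no other edges. So $x^C_1,\dots,x^C_m$ is a chain, the vertices below it are those of $C$, and no other vertex has a neighbor on it.

\emph{Primitivity.} Let $M$ be a module with $|M|\ge2$. Every element of $Y$ lies in at least two members of $\cP$, so any two elements of $Y$ are distinguished by some $x^C_1$. Hence $M$ contains some $x^C_i$ and another vertex $z$. We claim that $M$ contains two vertices of one of these chains. If $z$ is on another chain or in $Y\setminus C$, then $x_1^C$ or $x_2^C$ distinguishes $x^C_i$ and $z$, and the claim follows. If $z\in C$, choose $C'\in\cF\setminus\{C\}$ with $z\in C'$. Then $x_1^{C'}$ distinguishes $x^C_i$ and $z$, so it lies in $M$, and we are in the previous case.

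Now let $M$ contain two vertices of the chain of $C$. If their indices $i<j$ have the same parity, then $x_{i+1}^C\in M$. So $M$ contains two vertices of this chain with indices of different parity, and hence $C\subseteq M$. If $C'\ne C$ meets $C$, then $x_1^{C'}$ distinguishes a vertex of $C\cap C'$ from $x_i^C$, so $x_1^{C'}\in M$. All other vertices of the chain of $C'$ distinguish $x_1^{C'}$ and $x_i^C$, so this whole chain lies in $M$. The intersection graph of $\cF$ is connected. Repeating the argument therefore gives $M=V(G)$.

\emph{Upper bound.} Let $I$ be a maximum independent set of $H$. Create a vertex $w_Z$ with label $0$ for each $Z\in\cF$ and for each $Z=\{a,b,u\}$ with $u\in I$. If $Z$ is a pair, the children of $w_Z$ are the two leaves in $Z$. If $Z$ is a triple, they are the vertices of its three pairs. If $Z=S_e$ with $e=\{u,v\}$, they are the vertices of
\[
T_e,\ \{a,b,u\},\ \{b,v\}\quad\text{if }u\in I,\qquad\qquad
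T_e,\ \{a,b\},\ \{b,u\},\ \{b,v\}\quad\text{if }e\cap I=\emptyset .
\]
Add a root with label $0$. For each $C\in\cF$, add a directed path from the root through $m$ new vertices to $w_C$. Label these vertices $1,0,1,\dots$ and give them the leaf children $x_1^C,\dots,x_m^C$.

The ancestors of $x_i^C$ form a path, so its lowest common ancestor with any other leaf is unique, and it has the correct label. For a pair $P\in\cP$, every common ancestor is an ancestor of $w_P$. For all other pairs in $Y$, the root is the only common ancestor. So the network explains $G$. Its cycle rank is
\[
|\cF|-|Y|+\sum_Z(\outdeg(w_Z)-1)=|\cF|-|Y|+|\cP|+2q+2|I|+(3q-3|I|)=K-\alpha(H).
\]

\emph{Lower bound.} Let $N$ be a standard network for $G$ with $r(G)\le K$ hybrids. For each $C\in\cF$, apply Lemma~\ref{lem:long} with $k=K$ to the chain of $C$. By Lemma~\ref{lem:sides}(b) and \eqref{eq:delta}, we obtain a leaf $z_C=x^C_{i+1}$ whose parent has a child $c_C$ with cluster $C\cup\{x_j^C:j>i+1\}$. Let $N'$ be the restriction of $N$ to $Y\cup\{z_C:C\in\cF\}$. From now on, clusters and degrees refer to $N'$. The cluster of $c_C$ is then $C$.

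Let $D$ be the set of vertices whose cluster is contained in $Y$. It is closed under taking descendants. The other vertices induce a connected subgraph, and at least $|\cF|$ edges lead from them into $D$, one to each $c_C$. Counting edges gives
\[
r(G)\ge r(N')\ge|\cF|-|Y|+\sigma,\qquad\text{where }\sigma=\sum_{v\in D\setminus Y}(\outdeg(v)-1).
\]
All terms of $\sigma$ are non-negative. For each cluster $Z\subseteq Y$ with $|Z|\ge2$, choose a lowest vertex $v_Z$ with this cluster. Its children have smaller clusters, so $\outdeg(v_Z)\ge2$.

Suppose that $Z\subseteq S_e$ and $|Z|\ge3$, and let $P\subset Z$ be a pair. The lowest common ancestor of $P$ is a descendant of $c_P$, so its cluster is $P$. It is thus a proper descendant of $v_Z$. Hence every pair in $Z$ lies in the cluster of a child of $v_Z$. Two proper subsets of $Z$ cannot cover all its pairs, so $\outdeg(v_Z)\ge3$.

Let $\cT$ be the family of clusters of size three that contain $b$ and lie in some $S_e$. If $S_e$ contains no member of $\cT$, then the three pairs of $S_e$ containing $b$ need three different children of $v_{S_e}$, and the other pairs need a further child. In this case $\outdeg(v_{S_e})\ge4$.

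Let $I=\{u\in V(H):\{a,b,u\}\in\cT\}$, let $d$ be the number of edges of $H[I]$, and let $j=|\cT|-|I|$. Each of the remaining $j$ members of $\cT$ lies in only one $S_e$. So at most $3|I|-d+j$ sets $S_e$ contain a member of $\cT$. Summing over $\cP$, the sets $T_e$, the family $\cT$ and the sets $S_e$, we get
\[
\sigma\ge|\cP|+2q+2(|I|+j)+3q-(3|I|-d+j)\ge|\cP|+5q-(|I|-d).
\]
Deleting one end of each edge of $H[I]$ shows that $|I|-d\le\alpha(H)$. Thus $r(G)\ge K-\alpha(H)$.
\end{proof}

\begin{theorem}\label{thm:NP}
Given $G$ and $k$, it is NP-complete to decide whether $\ell(G)\le k$, and NP-complete to decide whether $\ell^*(G)\le k$. Both statements hold even for primitive graphs.
\end{theorem}
\begin{proof}
A certificate consists of a standard network or a layering for each prime quotient. It has polynomial size by Lemma~\ref{lem:sides} and the bound $h(Q)\le r(Q)\le2|E(Q)|$. So both problems are in NP. Hardness for $\ell$ follows from Prop.~\ref{prop:hard} and Thm.~\ref{thm:quot}, since \textsc{Independent Set} is NP-complete on cubic graphs \cite[GT20]{GJ79}.

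For $\ell^*$ we reduce from \textsc{Vertex Cover} on connected graphs $H$ with at least two vertices and no 4-cycle. This problem is NP-complete, because subdividing every edge twice raises the vertex cover number by the number of edges \cite{Pol74}. Let $G$ arise from $H$ by attaching a pendant vertex $v'$ to each $v\in V(H)$.

A module of $G$ with at least two vertices contains some $v\in V(H)$, since $u$ distinguishes $u'$ from every other pendant vertex. It then contains $v'$, and hence all neighbors of $v$. By connectivity it equals $V(G)$. So $G$ is primitive and $\ell^*(G)=h(G)$.

If $S$ is a vertex cover of $H$ with $|S|\le k$, then $G-S$ is a cograph. Taking the vertices of $S$ as further singleton layers gives a $k$-layering. Conversely, let $(X_0,\dots,X_k)$ be a layering of $G$. If $|X_j|\ge2$, then at most one vertex of an earlier layer has neighbors in $X_j$, because $G$ has no 4-cycle. So for each $j\ge1$, deleting at most one vertex removes all edges between $X_j$ and the earlier layers. What remains is a disjoint union of cographs. The at most $k$ deleted vertices therefore meet the induced path $u'-u-v-v'$ for every edge $\{u,v\}$ of $H$. Replacing pendant vertices by their neighbors yields a vertex cover of size at most $k$. By Prop.~\ref{prop:layer}, this completes the reduction.
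\end{proof}

\section{Outlook and Summary}

For every $k$, we have described the graphs explained by level-$k$ networks through their prime quotients. These must be $k$-cats if vertices have at most two parents, and they must have $k$-layerings if the number of parents is unrestricted. Both classes have finitely many minimal forbidden induced subgraphs and can be recognized in linear time, while computing the least level is NP-hard.

We do not know whether the bounds $O(k^2)$ and $2^{O(k^2)}$ on the size of the forbidden subgraphs are optimal. In particular, the second one might be replaced by a polynomial. It is also open whether either recognition problem can be solved in $2^{O(k)}(|V|+|E|)$ time, and to what extent the uniqueness results of \cite{HS22} for least-resolved networks carry over to higher levels.

\end{document}
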